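\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\PP}{{\cal P}}
\newcommand{\N}{{\bf N}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\Ann}{\mathit{Ann}}

\begin{document}

\title{Pushdown Timed Automata:\\
a Transfer Theorem for Language Inclusion\\
and Verification against Unambiguous Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study language inclusion for pushdown timed automata (PTAs) with any
number of dense clocks. Acceptance may depend on a non-region test: a
Boolean combination of linear relations over clock values and unbounded
counts, and of polynomial inequalities over bounded clock values.
We prove a transfer theorem. If a specification has boundedly many
accepting runs on each timed word, then inclusion in it reduces to an
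inclusion between untimed languages over a finite alphabet. The reduction
preserves the number of accepting runs and works for every untimed storage.
As a result, it is decidable whether a timed automaton is included in an
unambiguous PTA, and whether a PTA is included in a finitely ambiguous
timed automaton, with counters and non-region tests on both sides.
The real parameter values of the tests for which inclusion holds form a
computable semialgebraic set. We also obtain decidable inclusion problems
for timed higher-order pushdown systems, lossy channel systems and vector
addition systems.
\end{abstract}

\section{Introduction}\label{intro}

A timed automaton \cite{AD94} reads events with real timestamps and measures
the delays between them with finitely many clocks. A {\em pushdown timed
automaton} (PTA) has a stack as well, so it can model a recursive real-time
program. The region technique decides which control states such an automaton
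can reach. Comon and Jurski \cite{CJ99}, for timed automata, and Dang
\cite{D01}, for PTAs, characterized the whole binary reachability relation.
This made it possible to verify {\em non-region} properties, such as a
linear inequality between clock values and the number of symbols on the
stack. Clemente and Lasota \cite{CL21} later treated stacks that carry time.

Binary reachability relates the two ends of a run of a system $\A$. To
prescribe what happens in between, one writes a second automaton $\B$ and
asks whether $L(\A)\subseteq L(\B)$. This question is undecidable as soon as
$\B$ has two clocks \cite{AD94,AM04}. It is decidable if $\B$ can be
determinized \cite{AFH99}, if $\B$ has one clock \cite{OW04}, or if time is
bounded \cite{ORW09}. The last two results are for automata without a stack.

Many requirements need a guess, but only one guess can succeed. An automaton
with at most one accepting run on each word is {\em unambiguous}. Here is
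such a requirement on calls, returns and alarms.
\begin{quote}
No two events are simultaneous, and the trace ends with an alarm. Some call
that is still pending was made exactly one time unit before the alarm.
Moreover, $\#_{call}-\#_{ret}<x_0-2y$, where $x_0$ is the total time and $y$
is the time since the last return.
\end{quote}
An unambiguous PTA checks this by guessing the call. A deterministic one
would have to remember unboundedly many timestamps. Can a system be verified
against specifications of this kind, which combine a guess, several dense
clocks, a stack and a non-region test? We show that it can.

Three familiar methods suggest themselves. The first is to complement $\B$.
This fails even without clocks, because the complement of an unambiguous
context-free language need not be context-free (see \cite{C20}). The second
is the pattern technique of \cite{D01}, which abstracts the fractional parts
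held by one run. Inclusion concerns all runs of $\B$ on the same word, and
together they may hold every timestamp of that word. The third is the linear
algebra developed for unambiguous register automata \cite{BFKM21}. It bounds
chains of subspaces that are invariant under automorphisms of the data. With
a stack there is no such bound, and a test like $x_0-2y>0$ is not invariant.

Our method leaves the automata alone and simplifies the counterexample. We
define two families of {\em moves} on the fractional parts of a timed word.
A {\em shift} lifts some later timestamps past an earlier one. A {\em
collapse} pushes a group of timestamps very close to a chosen point. Moves
can be applied independently, and any one run notices only a bounded number
of them, whatever it does with its storage. So if many moves are available,
an alternating sum over their subsets cancels every run, and some nonempty
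subset must preserve the counterexample. A counterexample that cannot be
simplified further is so regular that a word over a finite alphabet
describes it completely. Both the clock constraints and the non-region tests
can be evaluated on that word. This gives the transfer theorem (Theorem
\ref{transfer}). Counting words of each length then decides inclusion
(Theorem \ref{main}).

The idea of deciding inclusion by counting is classical for unambiguous
automata \cite{SH85} and grammars \cite{SS78,C20}. It was extended to Parikh
automata through holonomic series; see Bostan, Carayol, Koechlin and Nicaud
\cite{BCKN20}, who also treat the series of pushdown Parikh automata. Our
Lemma \ref{count} belongs to that line. For infinite alphabets, the closest
work is on unambiguous register automata \cite{MQ19,BC21,BFKM21}. The
alternating sums used in \cite{BFKM21} for ordered data are a precursor of
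our shifts. Figueira, Hofman and Lasota \cite{FHL10} translate timed automata
into register automata, and one may expect \cite{FHL10} and \cite{BFKM21}
together to settle the case with no storage and no non-region test. We do not
claim that case as our contribution. What we add is a reduction that is
independent of the storage, and its extension to non-region tests.

Section \ref{prel} collects two general lemmas. Section \ref{moves}
introduces the moves. Section \ref{pta} defines the automata and puts
counterexamples into a normal form, which Section \ref{codes} encodes over a
finite alphabet. The main theorems are in Section \ref{verif}. Other kinds of
storage are discussed in Section \ref{concl}.

\section{Preliminaries}\label{prel}

Let $\N=\{0,1,\dots\}$. We write $\lfloor t\rfloor$ and $\fr{t}$ for the
integral and fractional parts of a real $t$. A {\em timed word} over a finite
alphabet $\Sigma$ is a sequence
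$$w=(a_1,t_1)\cdots(a_n,t_n),\qquad a_i\in\Sigma,\qquad
0=t_0\le t_1\le\dots\le t_n,$$
with real $t_i$. Its {\em positions} are $0,\dots,n$. Throughout,
$m_i=\lfloor t_i\rfloor$ and $\theta_i=\fr{t_i}$. We call $\theta_i$ the {\em
value} of position $i$. A {\em variant} of $w$ is a timed word with the same
letters and the same integral parts. The {\em order type} of a finite family
of reals is the table of the relations $<$, $=$, $>$ among its members.

Unambiguous context-free grammars are effectively closed under inverse
morphisms and under intersection with regular languages \cite{GU66}. We need
to compare the numbers of words that they generate under Presburger
constraints.

\begin{lemma}\label{count}
Let $G_1,\dots,G_s$ be unambiguous context-free grammars that do not generate
the empty word, let $\psi_1,\dots,\psi_s$ be Presburger formulas over letter
counts, and let $c_1,\dots,c_s$ be integers. Let $a_j(\ell)$ be the number of
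words of length $\ell$ in $L(G_j)$ that satisfy $\psi_j$. It is decidable
whether $\sum_j c_ja_j(\ell)=0$ for all $\ell$.
\end{lemma}
\begin{proof}
We use the following theorem of Bostan, Lairez and Salvy \cite{BLS17}.
Consider the sequences built from rational constants, the Kronecker delta and
binomial coefficients by sums, products, affine changes of indices and
summations between affine bounds. They are called {\em binomial sums}, and
their equality is decidable. It suffices to write each $a_j$ as a binomial
sum. We drop the index $j$.

Put $G$ into Chomsky normal form, which keeps it unambiguous. Number the
nonterminals $1,\dots,q$, with start symbol $1$. Give each production $p$ a
variable $u_p$ and each nonterminal $i$ a variable $y_i$. Let $g_i$ be the
sum, over the productions $p$ with head $i$, of $u_p$ times the variables of
the nonterminals in the body of $p$. The solution $Y$ of $Y=g(Y)$ counts
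derivation trees by the productions that they use. The Lagrange--Good formula
\cite{G87} gives
$$Y_1=\sum_{\nu\in\N^q}[y^\nu]\;
y_1\det\Big(\delta_{ij}-\frac{\partial g_i}{\partial y_j}\Big)
\prod_i g_i^{\nu_i}.$$
Write $y_1\det(\cdots)=\sum c_{\alpha\beta}u^\alpha y^\beta$. For a vector
$\pi$ of production counts, let $hd(\pi),bd(\pi)\in\N^q$ count the
nonterminals in the heads and in the bodies. Then the number of derivation
trees with production counts $\pi$ is
$$T(\pi)=\sum_{\alpha,\beta}c_{\alpha\beta}\,[\pi\ge\alpha]\,
[hd(\pi-\alpha)=bd(\pi-\alpha)+\beta]\;\mu(\pi-\alpha).$$
Here brackets denote indicators, and $\mu(\pi')$ is the product over $i$ of
the multinomial coefficient of the entries of $\pi'$ with head $i$.

A word of length $\ell$ uses fewer than $2\ell$ productions, and its letter
counts are linear in $\pi$. So $a(\ell)$ is the sum, over all $\pi$ with
entries in $[0,2\ell]$, of $T(\pi)$ times the indicator of a Presburger
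condition on $(\pi,\ell)$. After quantifier elimination, this indicator is a
polynomial in indicators of linear inequalities and congruences. On the given
range, each of these is a sum of Kronecker deltas between affine bounds.
Hence $a$ is a binomial sum.
\qed
\end{proof}

Let $I$ be a finite set. A function $g$ on the subsets of $I$ {\em depends on
at most $d$ elements} if there is $J\subseteq I$ with $|J|\le d$ such that
$g(S)=g(S\cap J)$ for all $S$. The next lemma is a standard fact about
functions of low degree.

\begin{lemma}\label{cube}
Let $g$ be a linear combination of functions on the subsets of $I$, each of
which depends on at most $d$ elements. If $|I|>d$ and $g(\emptyset)\ne0$,
then $g(S)\ne0$ for some nonempty $S\subseteq I$.
\end{lemma}
\begin{proof}
Each of the functions ignores some element of $I$. Pairing the sets that
differ only in that element shows that its alternating sum is zero.
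Therefore $\sum_{S\subseteq I}(-1)^{|S|}g(S)=0$.
\qed
\end{proof}

\section{Fractional Parts and Their Moves}\label{moves}

Fix a timed word $w$ with positions $0,\dots,n$. No automaton is involved in
this section.

\subsection{Shifts}

Fix a position $i$, called the {\em cut}. The positions $p\le i$ are {\em
past}, and the positions $l>i$ are {\em future}. The {\em ceiling} of a
future position $l$ is the least past value that is at least $\theta_l$, or
$1$ if there is none. A past value is {\em active at $i$} if it is the
ceiling of some future position. The {\em width} of $w$ is the largest number
of active values at any cut. The {\em disorder} of $w$ is the number of pairs
$p<l$ with $\theta_l\le\theta_p$.

Choose $\eta>0$ so that $2\eta$ is smaller than the distance between any two
distinct members of $\{\theta_0,\dots,\theta_n,1\}$. Let $S$ be a set of
values that are active at $i$. The {\em shifted word} $w^S$ is obtained as
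follows. Each future position $l$ whose ceiling $\pi$ lies in $S$ receives
the new value
$$\pi+\eta(1+\theta_l).$$
All other values, all integral parts and all letters are kept. Note that the
value of any one position in $w^S$ depends on at most one element of $S$.

\begin{example}
Let $t_1,\dots,t_6$ be $1.7,\ 2.3,\ 3.2,\ 4.6,\ 5.65,\ 6.9$, and let $i=2$.
The past values are $0$, $.3$ and $.7$. The four future positions have
ceilings $.3$, $.7$, $.7$ and $1$. So $.3$ and $.7$ are active. For
$S=\{.7\}$, the values $.6$ and $.65$ move just above $.7$ and keep their
order. A clock that was last reset at time $2.3$ cannot detect this move by a
comparison with an integer.
\qed
\end{example}

\begin{lemma}\label{shift}
(1). The order between the values of two past positions, or of two future
positions, is the same in $w$ and $w^S$.

(2). Let $p$ be past and $l$ future. If $\theta_p\in S$ and $\theta_p$ is the
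ceiling of $l$, then $\theta_l\le\theta_p$ in $w$ and $\theta_l>\theta_p$ in
$w^S$. Otherwise the order between these two values is unchanged.

(3). $w^S$ is a variant of $w$. If $S\ne\emptyset$, its disorder is smaller
than that of $w$.
\end{lemma}
\begin{proof}
A value that moves increases. It lands in $(\pi,\pi+2\eta)$, where $\pi$ is
its ceiling. This interval lies below $1$ and contains no value of $w$.

(1). Past values do not move. Two future values with the same ceiling either
both stay or are both mapped by the same increasing function. If $l$ and $l'$
have ceilings $\pi<\pi'$, then $\theta_l\le\pi<\theta_{l'}$. The new value of
$l$ is below $\pi+2\eta<\theta_{l'}$, and the value of $l'$ does not
decrease.

(2). Suppose that $l$ moves and has ceiling $\pi$. If $\theta_p=\pi$, the
claim is clear. If $\theta_p<\pi$, then $\theta_p<\theta_l$ by the definition
of a ceiling, and this remains true. If $\theta_p>\pi$, then
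$\theta_p>\pi+2\eta$, so $\theta_p$ exceeds both the old and the new value of
$l$.

(3). The timestamps stay nondecreasing on each side of the cut by (1). They
do so across the cut because future values do not decrease. By (1) and (2),
no pair starts to count towards the disorder, and each element of $S$ makes
at least one pair stop counting.
\qed
\end{proof}

\subsection{Collapses}

Non-region tests see more than order. We now move the values so that their
order determines these tests as well.

Fix a finite set $\PP$ of real polynomials, and an integer $M\ge2$ larger
than all their degrees. A {\em set of marks} is a finite set
$B\subseteq[0,1)$ that contains $0$. For $v\in[0,1)$, let $\beta(v)$ be the
largest mark that is at most $v$.

Let $P\in\PP$, and let $u$ be a tuple of arguments for $P$ from $[0,1)$. Let
$c_1<\dots<c_g$ be the distinct components of $u$ that are not marks. In
$P(u)$, replace every occurrence of $c_e$ as an argument by
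$\beta(c_e)+\delta_e$, where $\delta_e$ is an indeterminate. The result is a
polynomial in $\delta_1,\dots,\delta_g$. The {\em limit sign}
$\sigma_B(P,u)$ is the sign of the coefficient of its monomial with the
lexicographically least exponent vector. It is $0$ if the polynomial is zero.
For fixed $B$ and $P$, the limit sign depends only on the order type of
$(u,B)$.

The word $w$ is {\em tight over $B$} if the sign of $P(u)$ equals
$\sigma_B(P,u)$ for every $P\in\PP$ and every tuple $u$ of values of $w$.

\begin{example}
Let $P=u_1-2u_2+u_3$, $B=\{0\}$ and $0<u_1<u_2<u_3$. The substitution gives
$\delta_1-2\delta_2+\delta_3$. The least exponent vector is $(0,0,1)$, so the
limit sign is positive. Thus a word that is tight over $\{0\}$ has no three
positive values in arithmetic progression. Such a coincidence needs further
marks.
\qed
\end{example}

Let $v_0<\dots<v_s$ be a finite list of points of $[0,1)$ that contains all
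values of $w$ and all marks. For $\varepsilon>0$, the {\em collapsed word}
$w_B$ is obtained by applying the following map to the values of $w$:
$$v_h\mapsto
\begin{cases}
v_h & \mbox{if } v_h\in B,\\
\beta(v_h)+\varepsilon^{M^{s-h}} & \mbox{otherwise.}
\end{cases}$$

\begin{lemma}\label{collapse}
For all sufficiently small $\varepsilon$, the word $w_B$ is a variant of $w$
and is tight over $B$. Its values, together with the marks, have the same
order type as those of $w$.
\end{lemma}
\begin{proof}
The offsets $\varepsilon^{M^{s-h}}$ are positive, increase with $h$, and tend
to $0$. So for small $\varepsilon$ the map is strictly increasing, fixes the
marks and stays below $1$. This proves everything but tightness.

Take $P\in\PP$ and a tuple $u$ of values of $w_B$. Let its distinct non-marks
be the images of $v_{h_1}<\dots<v_{h_g}$. Then $P(u)$ is the polynomial from
the definition of the limit sign, evaluated at
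$\delta_e=\varepsilon^{M^{s-h_e}}$. The monomial $\delta^\alpha$ becomes
$\varepsilon$ raised to the power $\sum_e\alpha_eM^{s-h_e}$. Every $\alpha_e$
is less than $M$, so these powers are distinct and ordered like the vectors
$\alpha$. For small $\varepsilon$ the least power decides the sign. There are
only finitely many $P$ and $u$ to consider.
\qed
\end{proof}

\section{Pushdown Timed Automata}\label{pta}

We separate the clocks from the storage. A {\em timed machine} $\A$ is a
tuple
$$\langle\Sigma,\{x_0,\dots,x_k\},E,C,\Phi\rangle,$$
where
\begin{itemize}
\item $x_0,\dots,x_k$ are clocks, and $x_0$ is never reset;
\item $E$ is a finite set of {\em edges}. Each edge has a letter in $\Sigma$,
a set of clocks to reset, and a {\em guard}, which is a Boolean combination
of comparisons of a clock with a natural number;
\item $C\subseteq E^*$ is an arbitrary language, the {\em control};
\item $\Phi$ is the {\em final test}, a Boolean combination of atoms of the
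forms
$$t>0,\qquad t=0,\qquad t'\equiv0 \pmod r,\qquad
P(\fr{x_0},\dots,\fr{x_k})>0.$$
Here $t$ is an affine term with integer coefficients in the clocks and the
{\em edge counts} $\#_e$ ($e\in E$), $t'$ is such a term without clocks, and
$P$ is a polynomial with integer coefficients.
\end{itemize}
The first three forms give the mixed linear relations of \cite{D01}. Together
with the fourth, they express any polynomial inequality on clocks that lie
below a stated bound, by a case distinction on the integral parts.

Let $\rho=e_1\cdots e_n\in E^*$. Write $p_j(i)$ for the last position $p\le
i$ such that $e_p$ resets $x_j$, and put $p_j(i)=0$ if there is none. We call
$\rho$ an {\em accepting run} on $w=(a_1,t_1)\cdots(a_n,t_n)$ if
\begin{itemize}
\item for each $i$, the edge $e_i$ has letter $a_i$, and its guard holds for
the clock values $x_j=t_i-t_{p_j(i-1)}$;
\item $\rho\in C$;
\item $\Phi$ holds for the edge counts of $\rho$ and the clock values
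$x_j=t_n-t_{p_j(n)}$.
\end{itemize}
Let $N_\A(w)$ be the number of accepting runs on $w$, and let $L(\A)$ be the
set of $w$ with $N_\A(w)>0$. The machine is {\em $h$-ambiguous} if
$N_\A(w)\le h$ for all $w$. It is {\em unambiguous} if this holds for $h=1$,
and {\em finitely ambiguous} if it holds for some $h$.

A {\em timed automaton} is a timed machine whose control is given by a finite
automaton. A {\em PTA} is a timed machine whose control is given by an
unambiguous context-free grammar. The latter is no restriction on
nondeterminism. When the edges name their states and stack operations, as in
\cite{D01}, the legal sequences of edges form a deterministic context-free
language.

The usual features fit into this definition. The symbol counts of the final
stack word are affine in the edge counts. A reversal-bounded counter
\cite{I78} passes through boundedly many phases of constant sign and
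direction. One records the phase in the edges and lets $\Phi$ check the
counter values at the phase boundaries. Guards on differences of clocks are
removed by storing their truth values in the states. Neither translation
changes the number of accepting runs.

We first split the final test into a discrete and a fractional part, as in
\cite{D01}.

\begin{lemma}\label{separate}
From $\Phi$ one can compute a finite set $\PP$ of integer polynomials in
$z,z_0,\dots,z_k$, and a Presburger formula $\psi_\sigma$ for each assignment
$\sigma$ of signs to $\PP$, with the following property. Let $\sigma$ give
the signs of $\PP$ at $z=\theta_n$, $z_j=\theta_{p_j(n)}$. Then the final
test holds iff $\psi_\sigma$ holds for the edge counts and the integers
$d_j=m_n-m_{p_j(n)}$.
\end{lemma}
\begin{proof}
We have $x_j=d_j+(z-z_j)$. So a term $t$ is the sum of an integer term and a
form $\Lambda=\sum_jc_j(z-z_j)$, where $|\Lambda|\le H=\sum_j|c_j|$. Put
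$\Lambda-i$ into $\PP$ for all integers $i$ with $|i|\le H$. Their signs
locate $\Lambda$ at an integer or between two consecutive integers. This
turns $t>0$ and $t=0$ into conditions on the integer term.

Next, $\fr{x_j}=z-z_j+\iota_j$, where $\iota_j=1$ if $z<z_j$ and $\iota_j=0$
otherwise. Put every $z-z_j$ into $\PP$. For each polynomial atom $P$, add
the $2^{k+1}$ polynomials obtained from the possible vectors $\iota$. Their
signs decide the atom.
\qed
\end{proof}

For the rest of this section and the next, fix timed machines
$\A_1,\dots,\A_s$ over $\Sigma$, each with at most $K$ clocks including
$x_0$. Let $\PP$ be the union of their sets from Lemma \ref{separate}. Fix
$D\ge1$, and put
$$d=D(2K+1).$$
The following normal form is the heart of the paper. Its bounds do not depend
on the controls.

\begin{lemma}\label{normal}
Let $F$ be a polynomial of degree at most $D$, and let
$$f(w)=F(N_{\A_1}(w),\dots,N_{\A_s}(w)).$$
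If $f$ is not identically zero, then $f(w)\ne0$ for some $w$ that has width
at most $d$ and is tight over a set of at most $2d+1$ marks.
\end{lemma}
\begin{proof}
Start from any word with $f\ne0$, and consider only its variants. On them,
$N_{\A_j}$ is a finite sum, over edge words $\rho$, of the indicator that
$\rho$ is an accepting run. So $f$ is a fixed linear combination of products
of at most $D$ such indicators.

For a fixed $\rho$, the letters, the edge counts and membership in the
control are the same on all variants. A guard compares numbers $t_l-t_p$ with
integers. Its truth on a variant is therefore determined by the order between
$\theta_l$ and $\theta_p$, for $p=p_j(l-1)$. The truth of the final test is
determined by the at most $K+1$ values $\theta_n$ and $\theta_{p_j(n)}$.

{\em Step 1: shifts.} Among the variants with $f\ne0$, choose $w$ with least
disorder. Fix a cut $i$, and let $I$ be the set of values active at $i$.
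Consider the indicator of $\rho$ on $w^S$ as a function of $S\subseteq I$.

By Lemma \ref{shift}(1), a comparison made by a guard can change only if
$p\le i<l$. In that case $p=p_j(l-1)=p_j(i)$. By Lemma \ref{shift}(2), the
comparison depends only on whether $\theta_{p_j(i)}\in S$. So all guards
together depend on at most $K$ elements of $I$. The final test depends on at
most $K+1$ elements, one for each value that it reads. Hence each product of
indicators depends on at most $d$ elements.

If $|I|>d$, then Lemma \ref{cube} gives $S\ne\emptyset$ with $f(w^S)\ne0$. By
Lemma \ref{shift}(3), this contradicts the choice of $w$. So $w$ has width at
most $d$.

{\em Step 2: collapses.} Let $V$ be the set of values of $w$, and use it as
the list $v_0<\dots<v_s$ in the definition of a collapse. Choose one
$\varepsilon$ for which Lemma \ref{collapse} holds for all sets of marks
$B\subseteq V$. Since $w_V=w$, there is a set $B$ of least size with
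$f(w_B)\ne0$. Write $B=\{b_0<\dots<b_r\}$, and let
$I=\{b_1,b_3,b_5,\dots\}$.

Consider the words $w_{B\setminus S}$ for $S\subseteq I$. Their values all
have the same order type, so no guard depends on $S$. Let $v\in V$, and let
$b_j$ be the largest member of $B$ that is at most $v$. If $b_j\notin S$, the
image of $v$ is the same as in $w_B$. If $b_j\in S$, then $b_{j-1}\notin S$,
and the image of $v$ is $b_{j-1}$ plus an offset determined by $v$. So the
image of $v$ depends on at most one element of $I$. A final test therefore
depends on at most $K+1$ elements, and each product of indicators depends on
at most $d$.

If $|I|>d$, then Lemma \ref{cube} contradicts the choice of $B$. Hence
$r\le2d$. By Lemma \ref{collapse}, $w_B$ is tight over $B$. It has the same
width as $w$, because width depends only on the order type.
\qed
\end{proof}

\section{The Code of a Timed Word}\label{codes}

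We now describe the words of Lemma \ref{normal} over a finite alphabet.

The {\em type} of a set of marks $B=\{b_0<\dots<b_r\}$ consists of $r$ and
the table that gives $\sigma_B(P,u)$ from $P\in\PP$ and the order type of
$(u,B)$. Each entry of the table is determined by the signs of finitely many
explicit integer polynomials in $b_1,\dots,b_r$. So there are finitely many
types with $r\le2d$, and Tarski's theorem \cite{T51} lets us list those that
occur.

A {\em code} is a word that consists of one of these types, called its {\em
header}, followed by {\em ticks} and {\em events}. A tick is a single letter.
An event is a letter $(a,\diamond,\alpha,\gamma)$, where
\begin{itemize}
\item $a\in\Sigma$ and $\diamond\in\{=,<\}$;
\item $\alpha$ is one of $d$ {\em registers}, or one of the symbols
$b_0,\dots,b_r$, or the symbol $1$;
\item $\gamma$ is a register or the symbol {\em none}.
\end{itemize}
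A code builds a finite linear order of abstract values. At the start, the
order is $b_0<\dots<b_r<1$, every register holds $b_0$, and position $0$ has
value $b_0$. The $i$-th event gives a value to position $i$. If $\diamond$ is
$=$, this is the value named by $\alpha$. If $\diamond$ is $<$, it is a new
value, inserted immediately below the one named by $\alpha$. The value is
then written into $\gamma$, unless $\gamma$ is {\em none}.

A code is {\em valid} if
\begin{itemize}
\item no position receives the value $1$ or a value below $b_0$;
\item whenever no tick lies between position $i-1$ and position $i$, the
value of $i$ is at least that of $i-1$ (the header stands for position $0$);
\item it does not end with a tick.
\end{itemize}
A timed word $w$ {\em conforms} to a valid code $c$ if the following hold for
some set of marks $B$. The header of $c$ is the type of $B$, and $w$ is tight
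over $B$. The events of $c$ carry the letters of $w$, and $m_i$ is the number
of ticks before the $i$-th event. Finally, $(\theta_0,\dots,\theta_n,B)$ has
the order type built by $c$.

\begin{lemma}\label{conform}
(1). Some timed word conforms to each valid code.

(2). If $w$ has width at most $d$ and is tight over a set $B$ of at most
$2d+1$ marks, then $w$ conforms to a valid code.
\end{lemma}
\begin{proof}
(1). Choose $B$ of the type given by the header. Realize the abstract values
of the positions in $[0,1)$, in the prescribed order relative to $B$. Take
the integral parts from the ticks. By validity this is a timed word. Now
apply Lemma \ref{collapse}.

(2). The header and the ticks are determined by $B$ and $w$. We choose the
events from left to right so that, after position $i$, every value active at
$i$ is held in a register. For $i=0$ this holds because $0$ is the only past
value.

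Let $\alpha$ be the least member of
$\{\theta_0,\dots,\theta_i\}\cup B\cup\{1\}$ that is at least
$\theta_{i+1}$. If $\alpha$ is a past value, then it is the ceiling of
position $i+1$ at the cut $i$, so a register holds it. Otherwise it is a mark
or $1$. In each case an event can name $\alpha$, and $\theta_{i+1}$ either
equals $\alpha$ or lies immediately below it in the order built so far.

A value other than $\theta_{i+1}$ that is active at $i+1$ was already active
at $i$. If $\theta_{i+1}$ is active at $i+1$, then at most $d-1$ other values
are. So some register can be overwritten with $\theta_{i+1}$ without losing
them. If $\theta_{i+1}$ is not active, we take $\gamma$ to be {\em none}. The
resulting code is valid because $w$ is a timed word.
\qed
\end{proof}

Let $\A$ be one of the fixed machines. An {\em annotation} of a code labels
the header with an assignment $\sigma$ of signs to the polynomials of $\A$,
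each event with an edge of $\A$, and each tick with a set of clocks. Let
$\Ann(\A)$ be the set of annotated codes that satisfy three conditions.
\begin{description}
\item[(A1)] The code is valid. The edges have the letters of their events,
and their guards hold for the integral parts and the order type given by the
code. Each tick is labeled with exactly those clocks that no later edge
resets. The assignment $\sigma$ gives the limit signs, according to the
header, at the values of the positions $n,p_0(n),\dots,p_k(n)$.
\item[(A2)] The sequence of edges lies in the control of $\A$.
\item[(A3)] The formula $\psi_\sigma$ holds for the edge counts and the
numbers $d_j$ of ticks whose label contains $x_j$.
\end{description}
Write $\widehat N_\A(c)$ for the number of annotations of $c$ that lie in
$\Ann(\A)$, and $\widehat L(\A)$ for the set of codes with
$\widehat N_\A(c)>0$.

\begin{lemma}\label{simulate}
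(1). Condition (A1) is recognized by a computable deterministic finite
automaton. Condition (A2) defines an inverse morphic image of the control.
Condition (A3) is a Presburger condition on letter counts.

(2). If $w$ conforms to $c$, then $N_\A(w)=\widehat N_\A(c)$.
\end{lemma}
\begin{proof}
(1). The automaton remembers the header with its label. It maintains the
order type of the marks, of $1$, of the register contents, of the value of
the latest position, and of the value at the last reset of each clock. This
finite information can be updated at an event. Indeed, a value inserted
immediately below $\alpha$ is smaller than the older values that are at least
$\alpha$, and larger than all other older values.

For each clock, the automaton also counts the ticks since its last reset, up
to $c_{\max}+1$, where $c_{\max}$ is the largest constant in a guard. Since
$t_l-t_p=(m_l-m_p)+(\theta_l-\theta_p)$ and $|\theta_l-\theta_p|<1$, these
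data decide the guards. They also decide validity and, at the end, the limit
signs. The condition on the labels of the ticks is plainly regular.

For (A2), map each annotated event to its edge and erase the other letters.
For (A3), note that the letter counts reveal $\sigma$, since there is exactly
one header.

(2). The code and the sequence of edges determine the rest of an annotation
that satisfies (A1). The ticks whose label contains $x_j$ are those after
position $p_j(n)$, and there are $m_n-m_{p_j(n)}$ of them. As $w$ is tight,
the limit signs are the true signs. By Lemma \ref{separate}, (A3) is
therefore equivalent to the final test. So the annotations of $c$ in
$\Ann(\A)$ correspond bijectively to the accepting runs on $w$.
\qed
\end{proof}

\section{A Decidable Inclusion Test and Automatic Verification}\label{verif}

We can now remove the clocks, whatever the storage is.

\begin{theorem}[Transfer]\label{transfer}
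Let $\A_1,\dots,\A_s$ be timed machines with arbitrary controls, and let
$D\ge1$. The set of valid codes and the conditions (A1) and (A3) can be
computed without access to the controls. For every polynomial $F$ of degree
at most $D$, the following are equivalent:

(1). $F(N_{\A_1}(w),\dots,N_{\A_s}(w))=0$ for all timed words $w$;

(2). $F(\widehat N_{\A_1}(c),\dots,\widehat N_{\A_s}(c))=0$ for all valid
codes $c$.

\noindent In particular, let $\B$ be $h$-ambiguous, and form the codes for
$\A,\B$ with $D=h+1$. Then $\widehat N_\B(c)\le h$ for all $c$, and
$$L(\A)\subseteq L(\B)\quad\mbox{iff}\quad
\widehat L(\A)\subseteq\widehat L(\B).$$
\end{theorem}
\begin{proof}
Computability was shown in Section \ref{codes}. Lemmas \ref{conform}(1) and
\ref{simulate}(2) show that (1) implies (2), and that
$\widehat N_\B\le h$. If (1) fails, it fails on a word in the normal form of
Lemma \ref{normal}. That word conforms to a valid code by Lemma
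\ref{conform}(2), and (2) fails on this code by Lemma \ref{simulate}(2).

For the last claim, take
$$F(X,Y)=X(1-Y)(2-Y)\cdots(h-Y).$$
For $X\in\N$ and $Y\in\{0,\dots,h\}$, this is positive if $X>0$ and $Y=0$,
and it is zero otherwise.
\qed
\end{proof}

Our main decidability result follows by counting codes.

\begin{theorem}\label{main}
The inclusion $L(\A)\subseteq L(\B)$ is decidable in each of the following
cases:

(1). $\A$ is a timed automaton and $\B$ is an unambiguous PTA;

(2). $\A$ is a PTA and $\B$ is a finitely ambiguous timed automaton.

\noindent Both machines may have any number of clocks and arbitrary final
tests, and $\A$ may be arbitrarily ambiguous.
\end{theorem}
\begin{proof}
Suppose first that we know an $h$ such that $\B$ is $h$-ambiguous, with $h=1$
in case (1). Take $F$ from the preceding proof. The numbers
$F(\widehat N_\A(c),\widehat N_\B(c))$ are nonnegative. By Theorem
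\ref{transfer}, inclusion therefore holds iff
$$\sum_{|c|=\ell}F\big(\widehat N_\A(c),\widehat N_\B(c)\big)=0
\qquad\mbox{for all }\ell,$$
where $c$ ranges over valid codes. The left side is an integer combination of
the sums
$$a_j(\ell)=\sum_{|c|=\ell}\widehat N_\A(c)\,\widehat N_\B(c)^j,
\qquad 0\le j\le h.$$
Now $a_j(\ell)$ counts the codes of length $\ell$ equipped with $j+1$ tracks
of annotations, one in $\Ann(\A)$ and $j$ in $\Ann(\B)$. In both cases, at
most one track has a control that is not regular, and that control has an
unambiguous grammar. By Lemma \ref{simulate}(1), conditions (A1) and (A2) on
all tracks together define a language with a computable unambiguous grammar.
The conditions (A3) form one Presburger constraint. Lemma \ref{count} decides
the displayed identity.

In case (2), the bound $h$ can be found. A machine is $h$-ambiguous iff the
polynomial $Y(Y-1)\cdots(Y-h)$ vanishes at all its run counts. This
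polynomial is nonnegative on $\N$, and all tracks are now regular, so the
same procedure tests whether it vanishes. We try $h=1,2,\dots$ in turn.
\qed
\end{proof}

So it is decidable whether an unambiguous PTA accepts all timed words, and
whether it is equivalent to a given finitely ambiguous timed automaton. In
case (2) with $L(\B)=\emptyset$, we recover the verification of mixed linear
safety properties from \cite{D01}, for runs from a fixed initial
configuration.

One can also compute the numerical thresholds for which a requirement is met.

\begin{theorem}\label{param}
In Theorem \ref{main}, let the polynomial atoms of the final tests contain
further variables $\lambda=(\lambda_1,\dots,\lambda_q)$, ranging over the
reals. Suppose that $\B_\lambda$ is $h$-ambiguous for all $\lambda$, for a
given $h$ (with $h=1$ in case (1)). Then
$\{\lambda: L(\A_\lambda)\subseteq L(\B_\lambda)\}$ is a computable
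semialgebraic set.
\end{theorem}
\begin{proof}
Lemma \ref{separate} holds uniformly in $\lambda$, with $\lambda$ occurring
only in $\PP$. Lemmas \ref{collapse} and \ref{normal} allow real
coefficients, and $d$ does not depend on $\lambda$. There are finitely many
possible tables $\tau$. For each of them, the set $R_\tau$ of those $\lambda$
for which $\tau$ is the type of some set of marks is semialgebraic and
computable \cite{T51}.

The annotated codes with header $\tau$ do not depend on $\lambda$. If
$R_\tau\ne\emptyset$, then $\widehat N_\B\le h$ on the codes with this
header. So the procedure of Theorem \ref{main}, restricted to them, decides
whether one of them lies in $\widehat L(\A)\setminus\widehat L(\B)$. Inclusion
fails exactly on the union of the sets $R_\tau$ for which this happens.
\qed
\end{proof}

Consider again the requirement from the introduction. A PTA for it resets one
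clock at every event, to check that no two events are simultaneous, and
resets $y$ at every return. It pushes a symbol at each call and pops one at
each return. At one call of its choice, it resets a clock $x$ and pushes a
marked symbol, which it may never pop. Its last edge reads an alarm under the
guard $x=1$, and its final test is
$$\#_{call}-\#_{ret}<x_0-2y.$$
Only one call can have the required timestamp, so this PTA is unambiguous.
Theorem \ref{main} decides whether all traces of a given timed automaton meet
the requirement.

Each of the following relaxations of Theorem \ref{main} leads to
undecidability.
\begin{itemize}
\item Dropping the bound on the ambiguity of $\B$. Universality is
undecidable for timed automata with two clocks \cite{AD94,AM04}.
\item Allowing a 2-ambiguous PTA in case (1), or a stack on both sides.
Without any clocks, both versions express the disjointness of two
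deterministic context-free languages, which is undecidable \cite{HU79}.
\item Allowing non-region relations in guards as well as in the final test.
Additive guards already make emptiness undecidable \cite{BD00}.
\item Allowing polynomial tests on unbounded clock values. Guards can force
these values to be integers, which gives Hilbert's tenth problem.
\end{itemize}

\section{Conclusions, Discussions and Future Work}\label{concl}

We have shown that dense clocks and non-region final tests can be removed
from an inclusion problem whenever the specification has bounded ambiguity.
The pushdown stack entered only in the counting argument. Other results on
untimed machines can therefore be lifted in the same way.

\begin{theorem}\label{general}
For timed machines whose final test is {\em true}, the inclusion
$L(\A)\subseteq L(\B)$ is decidable in each of the following cases:

(1). $\B$ is a finitely ambiguous timed automaton, and the control of $\A$
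belongs to a class of languages that has decidable emptiness and is
effectively closed under inverse morphisms and intersection with regular
languages;

(2). each control is the set of transition sequences of a vector addition
system with states (VASS) that lead from its initial configuration to an
accepting state, and $\B$ is $h$-ambiguous for a given $h$.
\end{theorem}
\begin{proof}
Condition (A3) is void, and Theorem \ref{transfer} reduces the question to
$\widehat L(\A)\subseteq\widehat L(\B)$.

(1). We find $h$ as in Theorem \ref{main}. The language $\widehat L(\B)$ is
regular, and $\Ann(\A)$ belongs to the given class. Intersect $\Ann(\A)$ with
the regular set of annotated codes whose code is outside $\widehat L(\B)$,
and test emptiness.

(2). Take the product of each VASS with the deterministic automaton for (A1),
and erase the annotations from the labels. This gives VASS for
$\widehat L(\A)$ and $\widehat L(\B)$ that accept by states. An annotation
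determines the run, so the second is $h$-ambiguous. Czerwi\'nski and Hofman
\cite{CH25} proved that inclusion of a VASS in an $h$-ambiguous VASS is
decidable under this acceptance condition.
\qed
\end{proof}

Case (1) covers timed versions of the following systems:
\begin{itemize}
\item higher-order pushdown automata \cite{M76};
\item VASS that accept by reaching a configuration \cite{M84};
\item lossy channel systems \cite{AJ96}.
\end{itemize}

When both final tests are {\em true} and $\B$ is unambiguous, the automata
for (A1) have exponential size. They store an order type on a linear number
of values and one bounded integer per clock. The two cases of Theorem
\ref{main} then become exponentially large instances of the inclusion of a
finite automaton in an unambiguous grammar, and of a grammar in an
unambiguous finite automaton. Both of these problems are in PSPACE
\cite{C20}, so the timed problems are in EXPSPACE. We have not analyzed the
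complexity for general final tests.

Two questions are not settled by this paper. First, we do not decide the
equivalence of two unambiguous PTAs with final tests. Theorem \ref{transfer},
with $F=X-Y$, only reduces it to the same question for untimed grammars with
Presburger constraints. Second, our stack carries no time. If stack symbols
store timestamps, as in \cite{CL21}, a single run can notice unboundedly many
shifts at one cut, and the proof of Lemma \ref{normal} does not apply.

\end{document}
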